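\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\xb}{\mathbf{x}}
\newcommand{\yb}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Compactly supported modes and arbitrarily slow decay for\\
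von Karman plates with localized frictional damping}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study the dynamic von Karman equations with frictional damping that is
active at least in a collar of the boundary. We first show that unique continuation
\textit{fails}, both for pairs of solutions and for the linearized equation. Given any
disc in any smooth domain, suitable loads produce two distinct equilibria supported in
that disc. Other loads produce a nondegenerate global minimizer of the energy with a
vibration mode supported in that disc. It follows that the damping stabilizes strictly
stable equilibria exponentially, for all loads, \textit{if and only if} its support is the
whole plate. For a circular plate with any radial damping that is not fully supported, and
for every $n$, we then construct smooth loads for which the energy decays no faster than
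$t^{-1/n}$.
\vskip.3cm
\noindent Key terms: nonlinear plates, localized damping, unique continuation,
stabilization, long-time behavior
\end{abstract}

\section{Introduction}

When friction acts on the whole surface of a loaded von Karman plate, the plate returns
exponentially fast to each strictly stable equilibrium. We ask whether friction acting on
a proper part of the plate can do the same. Geometry suggests that it can, since a collar
of the boundary meets every ray and stabilizes the linear plate.

We prove that the answer is negative, however small the undamped part may be. The
obstruction is a failure of unique continuation, caused by the nonlocal Airy stress.

\subsection{Model and Energies}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary $\Gamma$. The
displacement $u$ satisfies
\begin{equation}\label{plate}
u_{tt}+\Delta^2u+d(\xb)g(u_t)=[v(u)+F_0,u]+p\quad\text{in }\Omega\times(0,\infty).
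\end{equation}
Here $[u,w]=u_{xx}w_{yy}+u_{yy}w_{xx}-2u_{xy}w_{xy}$, and $v(u)=v(u,u)$, where
\[
\Delta^2v(u,w)=-[u,w]\ \text{ in }\Omega,\qquad v(u,w)=\partial_\nu v(u,w)=0\ \text{ on }\Gamma .
\]
The \textit{loads} are $p\in L_2(\Omega)$ and $F_0\in (H^4\cap H^1_0)(\Omega)$. The plate is
either clamped ($u=\partial_\nu u=0$ on $\Gamma$) or hinged ($u=\Delta u=0$ on $\Gamma$).
The phase space is $\cH=\mathcal V\times L_2(\Omega)$, with $\mathcal V=H^2_0(\Omega)$ or
$\mathcal V=(H^2\cap H^1_0)(\Omega)$, respectively. We write $\|\cdot\|_s$ for the $H^s$
norm, and $\|\cdot\|$, $(\cdot,\cdot)$ for the norm and inner product of $L_2$.

\begin{assumption}\label{A}
The coefficient $d\in L_\infty(\Omega)$ is nonnegative, and $d\ge d_0>0$ on a collar
$\omega$ of $\Gamma$. The function $g\in C^1(\R)$ satisfies $g(0)=0$ and
$0<m_1\le g'\le m_2$.
\end{assumption}

By $\supp d$ we mean the essential support. Thus $\supp d\ne\overline\Omega$ exactly when
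$d=0$ a.e.\ on some disc. The energy is
\[
\mathscr E(u,u_t)=\tfrac12\|u_t\|^2+\tfrac12\|\Delta u\|^2+\tfrac14\|\Delta v(u)\|^2
-\tfrac12([F_0,u],u)-(p,u).
\]
We use the following facts from \cite{CL,FHLT}. The form $([u,w],z)$ on $H^2(\Omega)$ is
symmetric in its three arguments when one of them lies in $H^2_0(\Omega)$. The Airy
function satisfies
\begin{equation}\label{sharp}
\|v(u,w)\|_{W^{2,\infty}}\le C\|u\|_2\|w\|_2 .
\end{equation}
Equation \eqref{plate} is globally well posed in $\cH$, and
\begin{equation}\label{Eid}
\mathscr E(t)+\int_s^t\!\!\int_\Omega d\,g(u_t)u_t=\mathscr E(s).
\end{equation}

Let $f$ be an equilibrium and put $G=F_0+v(f)$. Then $w=u-f$ solves
\begin{equation}\label{weq}
w_{tt}+Lw+d\,g(w_t)=N(w),
\end{equation}
where
\[
Lw=\Delta^2w-[G,w]-2[v(f,w),f],\qquad N(w)=[v(w),f+w]+2[v(f,w),w].
\]
The operator $L-\Delta^2$ is symmetric, and it is bounded from $\mathcal V$ to $L_2$ by
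\eqref{sharp}. Hence $L$ is self-adjoint with compact resolvent. The \textit{excess energy}
$e=\mathscr E(u,u_t)-\mathscr E(f,0)$ equals
\begin{equation}\label{excess}
e=\tfrac12\|w_t\|^2+\tfrac12\|\Delta w\|^2-\tfrac12([G,w],w)
+\tfrac14\big\|\Delta\big(v(f+w)-v(f)\big)\big\|^2 .
\end{equation}
We call $f$ \textit{strictly stable} if $L>0$. We call it the \textit{ground state} if,
in addition, $(f,0)$ is the unique global minimizer of $\mathscr E$.

We will prescribe $f$ and $G$ and read off the loads. If $f,G\in H^4(\Omega)$ have compact
support, then $f$ is an equilibrium for
\begin{equation}\label{loads}
F_0=G-v(f),\qquad p=\Delta^2f-[G,f].
\end{equation}
Moreover $|([G,w],w)|=|(G,[w,w])|\le C\|G\|_{L_\infty}\|\Delta w\|^2$. By \eqref{excess},
there is $c_\Omega>0$, independent of $f$, such that
\begin{equation}\label{ground}
\|G\|_{L_\infty}\le c_\Omega\quad\Longrightarrow\quad
f\text{ is the ground state for the loads \eqref{loads}.}
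\end{equation}

\subsection{Motivation and Literature}

Geredeli, Lasiecka and Webster \cite{GLW} showed that damping in a collar makes the von
Karman flow asymptotically smooth. They obtained a smooth global attractor of finite
dimension under a further hypothesis, called $UC$: a solution whose velocity vanishes on
$\supp d$ must be stationary. The only sufficient condition they could give was $d>0$
a.e., and they singled out unique continuation for the von Karman plate as an open
problem. The same ``light damping'', positive throughout the plate, appears in work on
boundary stabilization \cite{BL,CL}. Its purpose is to supply the uniqueness statement in
compactness--uniqueness arguments. It is natural to ask whether it is only a device of the
proof.

For other plate models it can be removed. Carleman estimates give unique continuation from
a collar for plates with local lower order terms \cite{Kim,ET}. They lead to stabilization
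results for semilinear and Berger plates \cite{ET,GW}. Propagation of analyticity in time
\cite{LL} has recently given unique continuation and exponential stabilization for
semilinear hinged plates under much weaker geometric conditions \cite{Loy}. As explained in
\cite{Loy}, that method does not cover the von Karman nonlinearity.

For the von Karman plate itself, exponential convergence to nondegenerate equilibria is
known for fully supported damping \cite{CL}. Bournissou, Ervedoza and Tucsnak \cite{BET}
proved local exact controllability, with localized controls, around \textit{analytic}
equilibria. We know of no earlier counterexample to unique continuation, or to exponential
stabilization from a collar, for this model.

\subsection{Statement of Results}

Our first result concerns unique continuation. The set from which continuation fails is
the complement of an arbitrarily small disc.

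\begin{theorem}\label{t:1}
Let $B\subset\Omega$ be an open disc and let $k\ge4$. For each of the following statements
there are loads $p\in C^k_c(B)$ and $F_0\in C^k(\overline\Omega)\cap H^2_0(\Omega)$ for which
it holds.

(a) Equation \eqref{plate} has two distinct equilibria $u_+,u_-\in C^k_c(B)$.

(b) There is a ground state $f\in C^k_c(B)$, and the linearization $L$ at $f$ has an
eigenfunction in $C^k_c(B)$.
\end{theorem}

The second result identifies the dampings that stabilize the plate for all loads.

\begin{theorem}\label{t:2}
Let Assumption \ref{A} hold.

(a) If $\supp d=\overline\Omega$, then for all loads every strictly stable equilibrium
attracts a neighborhood of itself in $\cH$ at an exponential rate.

(b) If $\supp d\neq\overline\Omega$, then for every $k\ge4$ there are loads of class $C^k$
with a ground state $f$ that has the following property. There is an open set
$\mathcal O\subset\cH$, with $(f,0)\in\overline{\mathcal O}$, such that every solution starting
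in $\mathcal O$ satisfies $e(t)\ge c\,(1+t)^{-1}$ for some $c>0$ and all $t\ge0$.
\end{theorem}

Part (a) is of a known type, and we include it to complete the equivalence. Our third
result shows that, on a disc, not even a polynomial rate holds for all loads.

\begin{theorem}\label{t:3}
Let $\Omega$ be the unit disc and let Assumption \ref{A} hold, with $d$ radial and
$\supp d\ne\overline\Omega$. For every $n\ge1$ there are radial loads
$p\in C_c^\infty(\Omega)$ and $F_0\in C^\infty(\overline\Omega)\cap H^2_0(\Omega)$ with a ground
state $f$ that has the following property. There is a relatively open set $\mathcal O$ of radial
data, with $(f,0)\in\overline{\mathcal O}$, such that every solution starting in $\mathcal O$
satisfies, for some $c>0$,
\[
e(t)\ge c\,(1+t)^{-1/n},\qquad t\ge0 .
\]
\end{theorem}

\begin{remark}
Let $w$ be the eigenfunction in Theorem \ref{t:1}(b). If $\psi_{tt}+L\psi$ vanishes in $B$,
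then $(\psi,w)$ evolves as a free oscillator. So the linearized plate is not even
approximately controllable from $\Omega\setminus B$. Its controllability requires a
hypothesis on the equilibrium, such as the analyticity used in \cite{BET}.
\end{remark}

\begin{remark}\label{r:UC}
We do not decide the property $UC$ of \cite{GLW} in its exact form, which concerns the
velocity of a single nonlinear solution. We do show that it has no H\"older-stable version
with an exponent independent of the loads. For the loads of Theorem \ref{t:3} and any
$T>0$, there are solutions of arbitrarily small amplitude $\eps$ with
\[
\int_0^T\!\!\int_\Omega|u_t|^2\ge c_T\,\eps^2,\qquad
\int_0^T\!\!\int_\Omega d\,|u_t|^2\le C_T\,\eps^{2n+2}.
\]
\end{remark}

Two difficulties have to be overcome.

(a) Compact support is a strongly overdetermined requirement. In a general domain the
boundary reflects the Airy stress and destroys any symmetry, so infinitely many conditions
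must be met exactly.

(b) An undamped linear mode generates higher harmonics and a static deflection, and these
reach the damping. For Theorem \ref{t:3} they must all be cancelled up to order $n$,
without destabilizing the equilibrium.

\smallskip
Three questions remain open.

\noindent\textbf{(1)} Can the harmonics be cancelled to all orders at once, so that $UC$
itself fails?

\noindent\textbf{(2)} Does Theorem \ref{t:3} hold in every smooth domain?

\noindent\textbf{(3)} Do the lower bounds in Theorems \ref{t:2} and \ref{t:3} have matching
upper bounds?

\section{Long-time Behavior near an Equilibrium}

In this section Assumption \ref{A} holds and $f$ is a strictly stable equilibrium. For
$X=(X_1,X_2)\in\cH$ put $\|X\|^2=\|L^{1/2}X_1\|^2+\|X_2\|^2$. With $X=(w,w_t)$, equation
\eqref{weq} becomes
\[
X_t=\bA X+\bN(X)-\bB(X),
\]
where $\bA X=(X_2,-LX_1)$, $\bN(X)=(0,N(X_1))$ and $\bB(X)=(0,d\,g(X_2))$. The operator $\bA$
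is skew-adjoint. By \eqref{sharp} and \eqref{excess}, on the unit ball we have
\begin{equation}\label{Nlip}
\|\bN(X)-\bN(X')\|\le C(\|X\|+\|X'\|)\|X-X'\|,\qquad e=\tfrac12\|X\|^2+O(\|X\|^3).
\end{equation}
Since $e$ is nonincreasing, solutions that start small stay small.

Let $\cN$ be the span of the eigenfunctions $w$ of $L$ with $dw=0$ a.e., and put
$\cC=\cN\times\cN$.

\begin{lemma}[Observability]\label{l:obs}
The space $\cN$ is finite dimensional. There are $T,C>0$ such that, for $X_0\perp\cC$ and
$(\psi,\psi_t)=e^{t\bA}X_0$,
\[
\|X_0\|^2\le C\int_0^T\!\!\int_\Omega d\,\psi_t^2 .
\]
\end{lemma}

\begin{proof}
We use the localized multipliers of \cite{GLW} and the compactness argument of \cite{BLR}.
Choose $\rho\in C_c^\infty(\Omega)$ and $\chi\in C^\infty(\overline\Omega)$ with $\chi=0$ on
$\Omega\setminus\omega$ and $\chi=1$ near $\supp(1-\rho)$. By density we may assume
$X_0\in\mathscr D(\bA)$. Recall that $\|(L-\Delta^2)\psi\|\le C\|\psi\|_2$. The multiplier
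$\chi^2\psi$ gives
\[
\int_0^T\|\chi\psi\|_2^2\le C\Big(\|X_0\|^2+\int_0^T\|\chi\psi_t\|^2+\int_0^T\|\psi\|_2\|\psi\|_1\Big).
\]
Next multiply the equation for $\rho\psi$ by $\xb\cdot\nabla(\rho\psi)$. The commutator of
$\Delta^2$ with $\rho$ has order three and is supported where $\chi=1$. Integrating it by
parts once, we get
\[
\int_0^T\big(\|\rho\psi_t\|^2+\|\Delta(\rho\psi)\|^2\big)
\le C\Big(\|X_0\|^2+\int_0^T\|\chi\psi\|_2^2+\int_0^T\|\psi\|_2\|\psi\|_1\Big).
\]
The constants do not depend on $T$, and $\|(\psi,\psi_t)\|=\|X_0\|$. So for large $T$
\begin{equation}\label{obslot}
\|X_0\|^2\le C\int_0^T\!\!\int_\Omega d\,\psi_t^2+C\int_0^T\|\psi\|_1^2 .
\end{equation}

The map $X_0\mapsto\psi\in L_2(0,T;H^1)$ is compact. Hence the space $\cC_T$ of data with
$d\psi_t=0$ on $(0,T)$ is finite dimensional for large $T$. These spaces decrease with $T$,
so they are eventually constant. The limit space is invariant under $e^{t\bA}$. Its
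complexification is therefore spanned by eigenvectors $(w,\pm i\sqrt\mu\,w)$ with $Lw=\mu w$,
$\mu>0$ and $dw=0$. Thus $\cC_T=\cC$ for large $T$.

Suppose the claimed inequality fails for such a $T$, along a sequence of unit vectors in
$\cC^\perp$. By \eqref{obslot}, a subsequence converges to a unit vector in
$\cC^\perp\cap\cC_T$. This is impossible.
\end{proof}

We fix this $T$. The next lemma adapts an argument of Haraux \cite{Har}.

\begin{lemma}\label{l:iss}
Let $\Psi\in C([0,T];\cC^\perp)$ be a mild solution of $\Psi_t=\bA\Psi-\bB(\Psi)+F$. Put
$\Phi=\int_0^T\|F\|$ and $\mathcal D(t)=\int_0^t\int_\Omega d\,g(\Psi_2)\Psi_2$. Then, for some
$c,C>0$,
\[
\|\Psi(t)\|^2+2\mathcal D(t)\le(\|\Psi(0)\|+\Phi)^2,\qquad
\|\Psi(T)\|^2\le(1-c)\|\Psi(0)\|^2+C\Phi^2 .
\]
\end{lemma}

\begin{proof}
The first inequality is the energy estimate. By Duhamel's formula and Assumption \ref{A},
\[
\|\Psi(t)-e^{t\bA}\Psi(0)\|\le\Phi+C\mathcal D(T)^{1/2}.
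\]
Lemma \ref{l:obs} then gives $\|\Psi(0)\|^2\le C(\mathcal D(T)+\Phi^2)$. Insert this in the
first inequality at $t=T$.
\end{proof}

We say that $f$ has an \textit{undamped profile of order $n$} if there are polynomial maps
$U:\cC\to\mathscr D(\bA)$ and $R:\cC\to\cC$ such that, in $\cH$,
\begin{equation}\label{profile}
\begin{gathered}
U(z)=z+O(|z|^2),\qquad d\,U_2(z)=0,\\
DU(z)R(z)=\bA U(z)+\bN(U(z))+O(|z|^{n+1}).
\end{gathered}
\end{equation}

\begin{theorem}\label{t:abs}
(a) If $\cN=\{0\}$, then small solutions of \eqref{weq} decay exponentially.

(b) Suppose that $\cN\ne\{0\}$ and that $f$ has an undamped profile of order $n\geq1$. Then
$e(t)\ge c(1+t)^{-1/n}$, with $c>0$ depending on the solution, for all $X(0)$ in an open set
whose closure contains $0$.
\end{theorem}

\begin{proof}
For (a), apply Lemma \ref{l:iss} with $\Psi=X$ and $F=\bN(X)$. Then $\Phi\le C\|X(0)\|^2$, so
$\|X(T)\|^2\le(1-c/2)\|X(0)\|^2$ for small data. Now iterate.

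For (b), let $\Pi$ be the orthogonal projection onto $\cC$. It commutes with $\bA$, and
$\Pi\bB=0$ because $dw=0$ for $w\in\cN$. After a smooth change of the variable $z$ near $0$,
which preserves \eqref{profile}, we may assume $\Pi U(z)=z$. For a small solution $X$ put
$z=\Pi X$ and $\Psi=X-U(z)\in\cC^\perp$. Let $r(z)$ be the remainder in the last relation of
\eqref{profile}, and let $F^0=\bN(X)-\bN(U(z))-r(z)$. Applying $\Pi$ to that relation and to
the equation gives $z_t=R(z)+\Pi F^0$. Since $dU_2=0$, we have $\bB(X)=\bB(\Psi)$. Therefore
\[
\Psi_t=\bA\Psi-\bB(\Psi)+F,\qquad F=F^0-DU(z)\Pi F^0,
\]
and \eqref{Nlip} gives $\|F\|\le C(\|X\|\|\Psi\|+\|X\|^{n+1})$.

Put $e_j=e(jT)$ and $b_j=\|\Psi(jT)\|^2$. On $[jT,(j+1)T]$ we have $\|X\|^2\le4e_j$. For small
data, the first inequality of Lemma \ref{l:iss} gives $\Phi^2\le C(e_jb_j+e_j^{n+1})$ on this
interval. By \eqref{Eid} and Lemma \ref{l:iss}, with new constants,
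\begin{equation}\label{rec}
b_{j+1}\le(1-c)b_j+Ce_j^{n+1},\qquad e_j-e_{j+1}\le C(b_j+e_j^{n+1}).
\end{equation}
Let $K=(C+1)/c$ and $a_j=e_j-Kb_j$. Then $a_{j+1}\ge a_j+b_j-C_1e_j^{n+1}$. If $a_j>0$, then
$e_j^{n+1}\le2^n\big(a_j^{n+1}+(Kb_j)^{n+1}\big)$. So for small data
\[
a_{j+1}\ge a_j-C_2a_j^{n+1}>0,\qquad\text{and hence}\qquad a_{j+1}^{-n}\le a_j^{-n}+C_3 .
\]
Thus $a_0>0$ implies $e_j\ge a_j\ge(a_0^{-n}+C_3j)^{-1/n}$. As $e$ is nonincreasing, this is
the claimed bound. The small data with $a_0>0$ form an open set, which contains $U(z)$ for
all small $z\neq0$.
\end{proof}

\begin{remark}\label{r:rad}
Suppose that $\Omega$ is a disc and that $d,f,G$ are radial. Then the same proofs apply in
the invariant subspace of radial functions, with $\cN$ replaced by its radial part
$\cN_{\rm rad}$.
\end{remark}

\subsection{Approach and Outline of the Paper}

It remains to construct undamped modes and profiles. We regard the shape $f$ as a
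\textit{control}. A vibration $w$ creates a stress $v(f,w)$ throughout the plate. Wherever
$f$ is curved, this stress exerts a transverse force. We choose $f$ so that this force
cancels the bending waves that would otherwise leave the vibrating region.

Section 3 proves Theorem \ref{t:1}. We build a radial example in the plane, show that it is
a regular zero of the equation, and transplant it into $\Omega$. Section 4 constructs
profiles of every order on a thin ring. Section 5 proves Theorems \ref{t:2} and \ref{t:3}.

Cancelling radiation by the implicit function theorem is an idea from the theory of
invisibility in waveguides; see \cite{BCN} and the references there. The link between slow
decay and the first radiating harmonic is familiar from radiation damping \cite{SW,LLY}.

\section{Compactly Supported Modes}

Put $r=|\xb|$ and $s=r^2$. For radial functions,
\begin{equation}\label{radial}
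[u,w]=\frac1r\partial_r(u_rw_r),\qquad
\Delta^2w=\frac1r\partial_r\big(4s\,(rw_r)_{ss}\big).
\end{equation}
Let $E=r^2\log r/(8\pi)$ be the fundamental solution of $\Delta^2$. For compactly supported
$f$ put $v_\infty(f,w)=-E*[f,w]$. Note that $[f,w]$ annihilates affine functions. We write
$\D$ for the unit disc.

\subsection{A Radial Example}

\begin{lemma}\label{l:base}
There are radial $f,w,G\in C_c^\infty(\D)$ and a number $\Lambda$ such that
\begin{equation}\label{mode}
\Delta^2w-\Lambda w-[G,w]=2[\varphi,f],\qquad\varphi=v_\infty(f,w),
\end{equation}
and the following hold.

(i) For $r\ge\frac12$ we have $f=w=0$ and $\varphi=c_1\log r+c_2$, with $c_1\ne0$.

(ii) As $r\uparrow\frac12$ we have $w_r\ne0$ and $w_{rr}/w_r\sim-c_3(\frac12-r)^{-3/2}$, with
$c_3>0$.

\noindent This can be arranged in each of two cases:
\[
\text{(I)}\quad\Lambda>0,\ \ G=0;\qquad\qquad
\text{(II)}\quad\Lambda=0,\ \ G=r^2\text{ for }0.7<r<0.8 .
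\]
\end{lemma}

\begin{proof}
Fix a smooth function $\mu$ supported in $[-1,0]$ and equal to $\exp(-|x|^{-1/2})$ for small
$x<0$. For small $\ell>0$ put
\[
M(r)=\mu\big((r-\tfrac12)/\ell\big),\qquad w=M_r/r,\qquad Y=rw_r .
\]
Then (ii) holds. These functions are supported in the ring $s_0\le s\le s_1$, where
$s_0=(\frac12-\ell)^2$ and $s_1=\frac14$. We look for $f$ vanishing for $r\geq\frac12$, with
$h=rf_r$ supported in the ring.

The mean of $E(\xb-\yb)$ over $|\yb|=\varrho<r$ is
$((r^2+\varrho^2)\log r+\varrho^2)/(8\pi)$. Since $\int[f,w]=0$, it follows that
$\varphi=c_1\log r+c_2$ for $r\ge\frac12$. By \eqref{radial}, $Z=2r\varphi_r$ is therefore
the unique solution of
\begin{equation}\label{Zbvp}
Z_{ss}=-\frac{hY}{2s^2},\qquad Z(0)=0,\qquad Z_s(s_1)=0 .
\end{equation}
Again by \eqref{radial}, equation \eqref{mode} holds if
\[
b:=4s^2Y_{ss}-\Lambda sM=rG_rY+Zh .
\]
We satisfy this by taking $h=b/Z+\kappa Y$ and $rG_r=-\kappa Z$ on the ring, with $\kappa$
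constant. Put $q=bY/(2s^2)$. Then \eqref{Zbvp} reduces to finding $c>0$ for which the
solution of
\begin{equation}\label{shoot}
Z_{ss}=-\frac qZ-\frac{\kappa Y^2}{2s^2},\qquad Z(s_1)=c,\quad Z_s(s_1)=0,
\end{equation}
is positive on the ring and satisfies $J:=Z(s_0)-s_0Z_s(s_0)=0$. Then $h$ is smooth and
$c_1=c/2\neq0$.

\textit{Case (I).} Take $\kappa=0$. As $\Lambda\to\infty$ we have $q/\Lambda\to q_0$ uniformly,
where $q_0\,ds=-Mw_r\,dr$. Now $\int q_0\,ds=\int rw^2dr\ge C^{-1}\ell^{-1}$ and
$\int|q_0|\,ds\le C\ell^{-1}$. So for $\Lambda$ large, depending on $\ell$, we have
$K:=\int q\,ds>0$ and $\int|q|\,ds\le CK$, with $C$ independent of $\ell$.

Let $K/8\le c^2\le K/2$. As long as $Z\ge c/2$, we have $|Z_s|\le Cc$. Hence, for small $\ell$,
$Z=c(1+O(\ell))$ on the whole ring, and
\[
J=c-\frac K{4c}+O(\ell c).
\]
This is negative at $c^2=K/8$ and positive at $c^2=K/2$, so it vanishes in between.

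\textit{Case (II).} Fix $\ell$, take $\Lambda=0$, and write $Z=\kappa\widetilde Z$. The equation
becomes $\widetilde Z_{ss}=-Y^2/(2s^2)-\kappa^{-2}q/\widetilde Z$. For $\kappa=\infty$, the function
\[
\widetilde Z(s)=\int\min(s,s')\frac{Y(s')^2}{2s'^2}\,ds'
\]
is positive on the ring and has $J=0$. Adding a small constant to it gives $J$ the sign of
that constant. This change of sign persists for large finite $\kappa$, and we obtain a
solution. Finally, extend $G$ from the ring to a radial function in $C_c^\infty(\D)$ that
equals $r^2$ for $0.7<r<0.8$.
\end{proof}

\subsection{Nondegeneracy}

Fix an integer $m\ge4$. Let $\mathcal Y=H^m_0(\D)$ in case (I). In case (II) let $\mathcal Y$ be
the subspace of $H^m_0(\D)$ that annihilates affine functions. Consider the continuous
polynomial map
\begin{gather*}
\cF:H_0^{m+4}(\D)\times H_0^{m+2}(\D)\times H_0^{m+2}(\D)\to\mathcal Y,\\
\cF(w,f,G)=\Delta^2w-\Lambda w-[G,w]-2[v_\infty(f,w),f].
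\end{gather*}

\begin{lemma}\label{l:onto}
At the zero of $\cF$ given by Lemma \ref{l:base}, the derivative $\cF'$ is onto $\mathcal Y$.
\end{lemma}

\begin{proof}
The derivative is
\[
\cF'(y,q,\gamma)=\Delta^2y-2[\varphi,q]-\Lambda y-[G,y]-[\gamma,w]
-2[v_\infty(f,y)+v_\infty(q,w),f].
\]

\noindent\textbf{Step 1: The range is closed.} For $\gamma=0$, the operator $\cF'$ differs from
$\mathcal T(y,q)=\Delta^2y-2[\varphi,q]$ by a compact operator. So it suffices to find a right
inverse of $\mathcal T$ on $H^m_0(\D)$, modulo compact operators. The algebraic idea goes back
to Smith \cite{Smith}.

By Bogovski\u{\i}'s theorem \cite[Section III.3]{Galdi}, the divergence has a bounded right
inverse from $\{\psi\in H^j_0(\D):\int\psi=0\}$ to $H_0^{j+1}(\D)^2$. Using it five times, we
write every $\psi\in H^m_0(\D)$ as $\sum_{|\alpha|=5}\partial^\alpha\psi_\alpha$ plus a term of
finite rank. Here $\psi\mapsto\psi_\alpha\in H_0^{m+5}(\D)$ is bounded and linear.

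Take $\chi,\widetilde\chi\in C_c^\infty(\D)$ with $\chi=1$ for $r\le0.6$ and $\widetilde\chi=1$
near $\supp\chi$. Let $\psi'=\sum\partial^\alpha(\chi\psi_\alpha)$. Then
$y=\widetilde\chi\,(E*\psi')$ solves $\Delta^2y=\psi'$ up to a smoothing operator.

For $r\ge\frac12$, in polar coordinates $(r,\vartheta)$,
\begin{equation}\label{euler}
[\varphi,q]=c_1r^{-2}\big(q_{rr}-r^{-1}q_r-r^{-2}q_{\vartheta\vartheta}\big).
\end{equation}
In the orthonormal polar frame, the principal symbols of $\Delta^2$ and $[\varphi,\cdot\,]$ are
nonzero multiples of $(\xi_1^2+\xi_2^2)^2$ and $\xi_1^2-\xi_2^2$. These binary forms are
coprime, so every form of degree five is a combination of them, with cofactors of degrees
one and three. Hence, on $\frac12\le r\le1$,
\[
\partial^\alpha=\Delta^2A_\alpha-2[\varphi,B_\alpha\,\cdot\,]+R_\alpha ,
\]
where $A_\alpha,B_\alpha,R_\alpha$ are differential operators with smooth coefficients, of orders
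at most $1,3,4$. Apply this identity to $(1-\chi)\psi_\alpha$. The three operators send it to
$H_0^{m+4}$, $H_0^{m+2}$ and $H_0^{m+1}$, respectively. So the remainder is compact, as
required.

\smallskip
\noindent\textbf{Step 2: The adjoint system.} Let $\zeta\in H^{-m}(\D)$ annihilate the range,
and put $\eta=v_\infty(f,\zeta)$. Testing with $y,q,\gamma\in C_c^\infty(\D)$ gives
\begin{gather}
\Delta^2\zeta-\Lambda\zeta-[G,\zeta]=2[\eta,f],\qquad\Delta^2\eta=-[f,\zeta],\label{adj1}\\
[\varphi,\zeta]+[\eta,w]=0,\qquad[w,\zeta]=0 .\label{adj2}
\end{gather}
We must show that $\zeta=0$ in case (I) and that $\zeta$ is affine in case (II).

The system \eqref{adj1} is elliptic, so $\zeta$ and $\eta$ are smooth in $\D$. All the
equations are rotation invariant, so it suffices to treat
$\zeta=\zeta_j(r)e^{ij\vartheta}$ and $\eta=\eta_j(r)e^{ij\vartheta}$. Then \eqref{adj1} is a
regular linear system of ordinary differential equations on $0<r<1$.

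On $0.7<r<0.8$ we have $[\varphi,\zeta]=0$, which is an Euler equation by \eqref{euler}. So
$\zeta_j$ is a finite sum of terms $r^a$ and $r^a\log r$ there. The Laplacian lowers each
exponent by two. In case (I) we have $\Delta^2\zeta=\Lambda\zeta$, and inspection of an exponent
of largest real part gives $\zeta=0$. In case (II) we have $\Delta(\Delta\zeta)=2\Delta\zeta$, so
$\Delta\zeta=0$ for the same reason. Together with \eqref{euler} this gives $\zeta_j''=0$ and
$\zeta_j'=j^2\zeta_j/r$, which means that $\zeta$ is affine. We subtract this affine function;
since $\Lambda=0$, the equations are unchanged. In both cases \eqref{adj1} now gives $\zeta=0$
for $r\ge\frac12$.

\smallskip
\noindent\textbf{Step 3: Crossing the edge.} The equation $[w,\zeta]=0$ reads
$(w_r\zeta_j')'=j^2w_{rr}\zeta_j/r$. By (ii), $w_{rr}$ has a constant sign just below
$r=\frac12$. Integrating from $r$ to $\frac12$ gives
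\[
|w_r(r)\,\zeta_j'(r)|\le Cj^2|w_r(r)|\max_{[r,1/2]}|\zeta_j| .
\]
Hence $\zeta_j=0$ in a neighborhood of $r=\frac12$. There $\eta$ is biharmonic, so $\eta_j$ is
analytic, and $[\eta,w]=0$ reads
\[
w_{rr}\,(\eta_j'-j^2\eta_j/r)+w_r\,\eta_j''=0 .
\]
By (ii), $w_{rr}/w_r$ is not meromorphic at $r=\frac12$. So both $\eta_j'-j^2\eta_j/r$ and
$\eta_j''$ vanish near that point, and $\eta$ is affine there. Subtract this affine function
from $\eta$, which does not change \eqref{adj1}. Now $\zeta_j$ and $\eta_j$ both vanish on an
interval, and so they vanish identically.
\end{proof}

\subsection{Completion of the Proof of Theorem \ref{t:1}}

Let $\xb_0$ be the center of $B$. For a function $f$ supported in $\overline\D$, put
$f^\delta(\xb)=f((\xb-\xb_0)/\delta)$. The Green function of the clamped problem in $\Omega$ is
$E(\xb-\yb)+H(\xb,\yb)$, with $H\in C^\infty(\Omega\times\Omega)$. We have
$\delta^{-2}E(\delta\xb)=E(\xb)+|\xb|^2\log\delta/(8\pi)$ and $\int[f,w]=0$. So the Hessian of
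$\xb\mapsto v(f^\delta,w^\delta)(\xb_0+\delta\xb)$ on $\D$ equals
\begin{equation}\label{hess}
D^2v_\infty(f,w)(\xb)-\int_\D(D^2_{\xb}H)(\xb_0+\delta\xb,\xb_0+\delta\yb)\,[f,w](\yb)\,d\yb .
\end{equation}
The integral depends smoothly on $\delta$ near $0$, and it vanishes at $\delta=0$.

Define $\cF_\delta$ by using \eqref{hess} in place of $D^2v_\infty(f,w)$ in $\cF$. This is a
smooth family of maps into $\mathcal Y$, with $\cF_0=\cF$. By Lemma \ref{l:onto} and the implicit
function theorem, $\cF_\delta$ has zeros that converge, as $\delta\to0$, to the triple of
Lemma \ref{l:base}. Take $m=k+4$, fix a small $\delta>0$, and rescale. We obtain
$w\ne0$, $f$ and $G$, all in $H^{k+6}(\Omega)$ and compactly supported in $B$, with
\begin{equation}\label{modeOm}
\Delta^2w-[G,w]-2[v(f,w),f]=\delta^{-4}\Lambda w\quad\text{in }\Omega .
\end{equation}

In case (I), $\|G\|_{L_\infty}\to0$ as $\delta\to0$. By \eqref{ground}, $f$ is the ground state
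for the loads \eqref{loads}, and \eqref{modeOm} says that $w$ is an eigenfunction of $L$.
This proves (b).

In case (II), put
\[
u_\pm=f\pm w,\qquad F_0=G-v(f)-v(w),\qquad p=\Delta^2f-[G,f]-2[v(f,w),w].
\]
Then $v(u_\pm)+F_0=G\pm2v(f,w)$, and therefore
\[
\Delta^2u_\pm-[v(u_\pm)+F_0,u_\pm]=p\pm\big(\Delta^2w-[G,w]-2[v(f,w),f]\big)=p .
\]
This proves (a). In both cases the loads lie in $H^{k+2}(\Omega)\subset C^k(\overline\Omega)$.
\qed

\section{Undamped Profiles of Arbitrary Order}

In this section $\Omega$ is the unit disc, and $n\ge2$ and $s_0\in(0,1)$ are fixed. We
concentrate the slopes of $f$ and $w$ in a thin ring around the circle $s=s_0$.

\subsection{Reduction to a Thin Ring}

For $G=0$, equation \eqref{weq} without damping is
\begin{equation}\label{shell}
w_{tt}+\Delta^2w=[V,f+w],\qquad V=v(f+w)-v(f).
\end{equation}
For small $\ell>0$ introduce new variables $x$ and $\tau$ by
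\[
s=s_0a,\qquad a=1+\ell x,\qquad t=s_0\ell^2\tau/4 .
\]
With $A=4(1-s_0)^{-1/2}\ell^{-3/2}$, put
\begin{equation}\label{scaling}
rf_r=Ah,\qquad rw_r=AY,\qquad rV_r=\frac{4\sigma}{\ell^2},\qquad
\int_0^rw_{tt}\,\varrho\,d\varrho=\frac{4AP}{s_0\ell^2}.
\end{equation}
By \eqref{radial}, $Z=rV_r$ solves $4s^2Z_{ss}=-A^2(2hY+Y^2)$ with $Z=0$ at $s=0$ and $s=1$.
Integrate \eqref{shell} against $r\,dr$ and denote $\partial_x$ by a prime. We find
\begin{equation}\label{ringtime}
a^2Y''+aP=\sigma(h+Y),\qquad aP''=Y_{\tau\tau},\qquad
\sigma(x)=\int K_\ell(x,\tilde x)\,(2hY+Y^2)(\tilde x)\,d\tilde x ,
\end{equation}
where
\[
K_\ell(x,\tilde x)=\frac{\min(s,\tilde s)\,(1-\max(s,\tilde s))}{s_0(1-s_0)\,\tilde a^2}.
\]
As $\ell\to0$, $K_\ell\to K_0=1$ uniformly on bounded sets. In the limit $\sigma$ does not
depend on $x$, and \eqref{ringtime} describes a shallow arch of Berger type.

We look for periodic solutions with amplitude $\eps$ and phase $\theta$, modulo $\eps^{n+1}$.
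Let $\cJ$ be the finite dimensional space of expressions
\[
y=\sum_{j=1}^n\ \sum_{\substack{0\le k\le j\\ k\equiv j\ (\mathrm{mod}\,2)}}y_{jk}\,\eps^j\cos k\theta .
\]
It is closed under multiplication modulo $\eps^{n+1}$. Let $\cJ_k$ be the part of $\cJ$ with
harmonic $k$, and put $\cJ_*=\bigoplus_{k\ge1}\cJ_k$. The squared frequency will be an even
polynomial $\Lambda=\Lambda_0+\Lambda_2\eps^2+\cdots$ of degree at most $n-1$. We have to solve
\begin{equation}\label{ring}
a^2Y''+aP=\sigma(h+Y),\qquad aP''=\Lambda Y_{\theta\theta},\qquad
\sigma=\int K_\ell\,(2hY+Y^2)\,d\tilde x .
\end{equation}

\begin{proposition}\label{p:jets}
There is a bounded open interval $I$ such that, for all small $\ell\ge0$, system
\eqref{ring} has a solution with
\[
h\in C_c^\infty(I;\R),\quad Y\in C_c^\infty(I;\cJ),\quad P\in C_c^\infty(I;\cJ_*),\quad
\Lambda_0>0,\quad Y_{11}\ne0 .
\]
As $\ell\to0$, the functions $h,Y,P$ converge in $H^2(I)$ to the solution for $\ell=0$
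constructed below.
\end{proposition}

\subsection{Preparation for the Proof of Proposition \ref{p:jets}}

Let $\ell=0$. Fix a transcendental number $\lambda>1$, and put $\Lambda_0=\lambda^2$ and
$\beta=(\lambda^2-1)/2$. Given $\sigma\in\cJ$, $\Lambda$ and $z\in\C$, define
\[
H_z=\Lambda\partial_\theta^2+z^2+z\sigma,\qquad\rho(z)=-zH_z^{-1}\sigma ,
\]
where $H_z$ acts on the complexification of $\cJ$. It is triangular with respect to powers
of $\eps$, with diagonal entries $z^2-k^2\Lambda_0$. So the coefficients of $\rho$ are rational
in $z$, with denominators dividing $\prod_{k=0}^n(z^2-k^2\Lambda_0)^n$. After a Fourier
transform in $x$, the first two equations of \eqref{ring} become
\begin{equation}\label{fourier}
\widehat Y=\rho(\xi^2)\,\widehat h,\qquad
\widehat P=-\xi^{-2}\Lambda\,\partial_\theta^2\widehat Y .
\end{equation}
We take
\begin{equation}\label{hdef}
h=\prod_{k=0}^n(\partial_x^4-k^2\lambda^2)^{2n+1}h_*,\qquad h_*(x)=c\,\chi(x/b)\cos x .
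\end{equation}
Here $b,c>0$, and $\chi\in C_c^\infty(\R)$ is even with $\widehat\chi>0$. For example,
$\chi=(\chi_1*\chi_1)^2$ has this property for any real even nonzero $\chi_1\in C_c^\infty(\R)$.
Then $\widehat h_*>0$ on $\R$.

With this choice, \eqref{fourier} expresses $Y$ and $P$ as differential operators applied to
$h_*$. So they are smooth and supported in $\supp h_*$. The same is true of the functions
obtained by differentiating \eqref{fourier} once with respect to $(\sigma,\Lambda)$, with $h$
fixed.

By Parseval's identity, the third equation of \eqref{ring} becomes
\begin{equation}\label{reduced}
\sigma-\int(2\rho+\rho^2)(\xi^2)\,d\nu(\xi)=0,\qquad d\nu=|\widehat h|^2\,d\xi/2\pi .
\end{equation}
Put
\[
D_k=1+2\int\frac{\xi^2\,d\nu}{\xi^4-k^2\lambda^2}\quad(0\le k\le n),\qquad
D'=2\int\frac{\xi^2\,d\nu}{(\xi^4-\lambda^2)^2}>0 .
\]
We normalize $\sigma_{11}=1$ and $\sigma_{j1}=0$ for $j\ge3$. The $(1,1)$ component of
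\eqref{reduced} is $D_1=0$. The $(j,k)$ component, for $j\ge2$, equates
\begin{equation}\label{triang}
D_k\,\sigma_{jk}\quad(k\ne1)\qquad\text{or}\qquad D'\,\Lambda_{j-1}\quad(k=1)
\end{equation}
to an expression in the unknowns of lower orders.

As $b\to\infty$, the measure $\nu/\nu(\R)$ concentrates at $\xi=\pm1$. More precisely, its
integral against each rational function occurring above tends to the value of that function
at $\xi=1$. This holds because the poles are cancelled by \eqref{hdef} and $\widehat\chi$ decays
rapidly. Since $\lambda>1$, for large $b$ we can choose $c$ so that $D_1=0$. Then
\[
\nu(\R)\to\beta,\qquad D_k\to\frac{\lambda^2(1-k^2)}{1-k^2\lambda^2}.
\]
So for large $b$
\begin{equation}\label{Dk}
D_1=0,\qquad D_k\ne0\quad\text{for }k\ne1,
\end{equation}
and \eqref{reduced} has a unique normalized solution $(\sigma,\Lambda)$. This solves
\eqref{ring} for $\ell=0$, with $Y_{11}\neq0$.

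The linearization of \eqref{reduced}, taken under the integral sign, is triangular in the
unknowns $\sigma_{jk}$ ($k\ne1$) and $\Lambda_0,\Lambda_2,\dots$. Its diagonal entries are those
of \eqref{triang}, with $D'$ also for $\Lambda_0$. It is therefore onto $\cJ$.

By induction on $j$, the pair $(\sigma,\Lambda)$ converges as $b\to\infty$ to the solution for
$\nu=\beta\delta_1$. Writing $\rho=\rho(1)$, that limit is the Duffing oscillator
\begin{equation}\label{duffing}
\Lambda\rho_{\theta\theta}+\lambda^2\rho+\beta(3\rho^2+\rho^3)=0,\qquad
\sigma=\beta(2\rho+\rho^2),\qquad\rho_{11}=\frac1{2\beta}.
\end{equation}
All its coefficients lie in the field $\Q(\lambda^2)$. At second order one finds
\begin{equation}\label{second}
\sigma_{20}=\frac1{4\beta}\Big(\frac12-\frac{3\beta}{\lambda^2}\Big),\qquad
\sigma_{22}=\frac1{4\beta}\Big(\frac12+\frac{\beta}{\lambda^2}\Big).
\end{equation}
Since $\lambda$ is transcendental, $\sigma_{20}\ne0$ and $\sigma_{20}+\frac12\sigma_{22}\ne0$.

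The next lemma is the key step. It will show that the single scalar function $h$ controls
all harmonics and all orders simultaneously.

\begin{lemma}[Rank Condition]\label{l:hautus}
If $b$ is large, then for every $z\in\C$ the map
\[
(y,\pi,\eta)\mapsto\big(-zy+\pi-\sigma(y+\eta),\ -z\pi-\Lambda y_{\theta\theta}\big)
\]
sends $\cJ\times\cJ_*\times\C$ onto $\cJ\times\cJ_*$, all spaces being complexified.
\end{lemma}

\begin{proof}
For $z\ne0$ we eliminate $\pi$. The claim then says that $(y,\eta)\mapsto H_zy+z\sigma\eta$ is
onto $\cJ$. This is clear unless $z=\pm k\lambda$ with $1\le k\le n$. So only finitely many
values of $z$ remain, and they do not depend on $b$. Surjectivity is an open condition, so
we may take $(\sigma,\Lambda)$ from \eqref{duffing}.

Let $z=0$. The second component determines the $\cJ_*$ part of $y$, and $\pi$ adjusts the
$\cJ_*$ part of the first component. Let $y_0$ be the $\cJ_0$ part of $y$. The $\theta$-mean of
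$\sigma(y_0+\eta)$ is $(\sigma_{20}\eps^2+\cdots)(\eta+y_0)$. It takes every value in $\cJ_0$,
because $\sigma_{20}\ne0$.

Let $z=\pm k\lambda$ with $k\ge1$. The compression of $H_z$ to $\bigoplus_{i\ne k}\cJ_i$ is
invertible, so we can eliminate those harmonics. Then $H_z$ reduces to its Schur complement
on $\cJ_k$. That operator commutes with multiplication by $\eps^2$, so it is multiplication by
a polynomial $\kappa_k\eps^2+O(\eps^4)$. The element $\sigma$ reduces to
$c_k\eps^k\cos k\theta+O(\eps^{k+2})$. It suffices to show that $c_k\ne0$, and that
$\kappa_k\ne0$ when $k+2\le n$.

Expanding to second order gives
\[
\kappa_k=-k^2\Lambda_2+q_k+z\big(\sigma_{20}+\tfrac12\delta_{k1}\sigma_{22}\big).
\]
Here $q_k$ comes from applying $z\eps\cos\theta$ twice. It is a rational combination of the
numbers $z^2/(z^2-(k\pm1)^2\lambda^2)$, so $q_k\in\Q$. Thus $\kappa_k$ is an element of
$\Q(\lambda^2)$ plus $\lambda$ times a nonzero element of $\Q(\lambda^2)$. Since
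$\lambda\notin\Q(\lambda^2)$, we get $\kappa_k\ne0$.

To compute $c_k$, substitute an indeterminate $\zeta$ for $\eps e^{i\theta}$ and $0$ for
$\eps e^{-i\theta}$. This substitution respects products, sends $\eps^2$ to $0$, and turns
$\partial_\theta^2$ into $-(\zeta\partial_\zeta)^2$. Let $\tilde\rho=\sum\tilde\rho_j\zeta^j$ and
$\tilde\sigma=\sum\tilde\sigma_j\zeta^j$ be the images of $\rho$ and $\sigma$. By
\eqref{duffing}, $\tilde\rho_1>0$, and $\lambda^2(j^2-1)\tilde\rho_j$ is the coefficient of
$\zeta^j$ in $\beta(3\tilde\rho^2+\tilde\rho^3)$. Hence all $\tilde\rho_j$ and $\tilde\sigma_j$,
$1\le j\le n$, are positive. The elimination above gives
\[
c_k=2\sum_{i=1}^k\tilde\sigma_i\,\tilde y_{k-i},
\]
where $\tilde y_0=1$ and
\[
(k^2-j^2)\lambda^2\,\tilde y_j=-z\sum_{i=1}^j\tilde\sigma_i\,\tilde y_{j-i}\qquad(1\le j<k).
\]
For $z=-k\lambda$ every term is positive, so $c_k>0$. The automorphism $\lambda\mapsto-\lambda$
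of the field $\Q(\lambda)$ fixes each $\tilde\sigma_i$. It carries this value of $c_k$ to the
value for $z=k\lambda$, which is therefore also nonzero.
\end{proof}

\subsection{Completion of the Proof of Proposition \ref{p:jets}}

Fix a large $b$ and a bounded open interval $I\supset\supp h_*$. Substitute the formula for
$\sigma$ in the first two equations of \eqref{ring}. They take the form
$\mathcal G_\ell(Y,P,\Lambda,h)=0$, where
\[
(Y,P)\in H^2_0(I;\cJ\times\cJ_*),\qquad h\in L_2(I),
\]
and $\mathcal G_\ell$ has values in $L_2(I;\cJ\times\cJ_*)$. The map $\mathcal G_\ell$ is
polynomial, and it depends continuously on $\ell\ge0$.

We claim that the derivative of $\mathcal G_0$ at the solution just constructed is onto. Given
$(F_1,F_2)$, we must solve
\begin{gather}
\dot Y''+\dot P-\sigma(\dot h+\dot Y)-\dot\sigma(h+Y)=F_1,\qquad
\dot P''-\Lambda\dot Y_{\theta\theta}-\dot\Lambda Y_{\theta\theta}=F_2,\label{lin1}\\
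\dot\sigma-2\int\big(\dot hY+(h+Y)\dot Y\big)\,dx=0 .\label{lin2}
\end{gather}
First put $\dot\sigma=0$ and $\dot\Lambda=0$, and ignore \eqref{lin2}. Then \eqref{lin1} is a
finite dimensional linear control system with constant coefficients. The variable $x$ plays
the role of time, the state is $(\dot Y,\dot Y',\dot P,\dot P')$, and the control is $\dot h$.

By the Hautus test \cite[Section 3.3]{Sontag}, a system $X'=\mathsf AX+\mathsf B\dot h$ is
controllable on every interval if the matrix $(\mu-\mathsf A,\ \mathsf B)$ is onto for all
$\mu\in\C$. For our system this condition is Lemma \ref{l:hautus} with $z=-\mu^2$. So there is
$\dot h\in L_2(I)$ for which the solution with zero Cauchy data at the left end of $I$ also
has zero Cauchy data at the right end.

This leaves an error in \eqref{lin2}, which is an element of $\cJ$. Differentiate
\eqref{fourier} in a direction $(\dot\sigma,\dot\Lambda)$. The result is a compactly supported
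solution of \eqref{lin1} with $\dot h=0$ and $F_1=F_2=0$. For this solution, the left side of
\eqref{lin2} is the linearization of \eqref{reduced}, which is onto $\cJ$. Adding a suitable
such solution removes the error and proves the claim.

The derivative with respect to $(Y,P)$ alone is a compact perturbation of
$\partial_x^2:H^2_0\to L_2$. So it has closed range of finite codimension. By density, the
full derivative remains onto when $\dot h$ is restricted to a suitable finite dimensional
subspace of $C_c^\infty(I)$. The implicit function theorem now gives solutions for small
$\ell$, continuous in $\ell$, with $h\in C_c^\infty(I)$.

The equations show that $Y$ and $P$ are smooth. Near each end of $I$ we have $h=0$, so $(Y,P)$
solves a homogeneous linear system with zero Cauchy data. Hence it vanishes there. \qed

\subsection{Exclusion of Other Radial Modes}

Let $\mathcal R\subset\Omega$ be the closed ring $\{x\in\overline I\}$, with $\ell>0$ small. Define
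radial functions $f$ and $W=\sum w_{jk}\eps^j\cos k\theta$ by $rf_r=Ah$ and $rW_r=AY$, both
vanishing between $\mathcal R$ and $\Gamma$. They are smooth, and they are constant in space
on the disc $\Omega_{\rm in}$ enclosed by $\mathcal R$.

Let $\varpi(\eps)$ be the Taylor polynomial of order $n-1$ of $4\sqrt\Lambda/(s_0\ell^2)$.
Integrating the second equation of \eqref{ring} from the outside gives
\[
\varpi^2W_{\theta\theta}=2\,\partial_s\big(4AP/(s_0\ell^2)\big)\pmod{\eps^{n+1}}.
\]
Hence $W_\theta$ is supported in $\mathcal R$. Reversing the derivation of \eqref{ringtime}, we
obtain
\begin{equation}\label{Weq}
\varpi^2W_{\theta\theta}+LW=N(W)\pmod{\eps^{n+1}},\qquad\supp W_\theta\subset\mathcal R .
\end{equation}
In particular, $w_{11}$ is an eigenfunction of $L$ supported in $\mathcal R$.

So far $G=0$. Now fix a radial $G_0\in C_c^\infty(\Omega_{\rm in})$, $G_0\not\equiv0$, with
$\partial_rG_0\ge0$. Take $G=\gamma G_0$, with $\gamma$ so small that \eqref{ground} applies.
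Since $W$ is constant on $\Omega_{\rm in}$, relation \eqref{Weq} still holds.

\begin{lemma}\label{l:simple}
Let $\ell$ be small. For all but countably many such $\gamma$, every radial eigenfunction of
$L$ that vanishes near $\Gamma$ is a multiple of $w_{11}$.
\end{lemma}

\begin{proof}
Let $w$ be a radial eigenfunction with eigenvalue $16\mu/(s_0^2\ell^4)>0$. Use the variables
\eqref{scaling}, with $V=2v(f,w)$ and $\partial_\tau^2=-\mu$. On $I$ they satisfy
\begin{equation}\label{eig}
a^2Y''+aP=\sigma h,\qquad aP''=-\mu Y,\qquad\sigma=2\int K_\ell\,hY\,d\tilde x .
\end{equation}
Moreover, $w$ is a nonzero constant multiple of $P'$. If $w$ vanishes on one side of
$\mathcal R$, then $Y,Y',P,P'$ vanish at the corresponding end of $I$. System \eqref{eig} does
not involve $\gamma$.

\smallskip
\noindent\textbf{Step 1: Eigenfunctions supported in $\mathcal R$.} We show that these are
multiples of $w_{11}$ when $\ell$ is small. Otherwise, along a sequence $\ell\to0$, there are
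solutions $Y,P\in H^2_0(I)$ of \eqref{eig} with $\|Y\|=1$ and $\int P'P_{11}'\,dx=0$. The
functions $\sigma$ are then uniformly bounded.

Put $M=-P/\mu$, so that $aM''=Y$ and $(aM'')''-\mu M/a=\sigma h/a^2$. Multiplying by $xM'$
gives
\[
\int\big(2a-\tfrac12(ax)'\big)M''^2+\frac\mu2\int(x/a)'M^2=\int\frac{\sigma h}{a^2}\,xM' .
\]
Hence $1+\mu\|M\|^2\le C\|M'\|\le C\|M\|^{1/2}$. So $\|M\|$ is bounded below, and $\mu$ is
bounded above. Then $Y$ and $P$ are bounded in $H^2_0(I)$. A subsequence converges in $C^1$ to
a solution of \eqref{eig} with $\ell=0$, $\mu\ge0$ and $\|Y\|=1$.

For this limit, $(\xi^4-\mu)\widehat Y=-\sigma\xi^2\widehat h$, so $\sigma\ne0$. If $\mu>0$, then
$\widehat h(\mu^{1/4})=0$. Since $\widehat h_*>0$, it follows from \eqref{hdef} that
$\mu=k^2\lambda^2$ for some $0\le k\le n$. The relation $\sigma=2\int hY$ now says that $D_k=0$.
By \eqref{Dk}, $k=1$, and so $(Y,P)=\sigma(Y_{11},P_{11})$. This contradicts
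$\int P'P_{11}'\,dx=0$.

\smallskip
\noindent\textbf{Step 2: The eigenvalue lies in a countable set independent of $\gamma$.} Let
$w$ vanish near $\Gamma$. Off $\mathcal R$, the eigenvalue equation is a homogeneous ordinary
differential equation for $w$. So $w=0$ between $\mathcal R$ and $\Gamma$. There
$Z=rV_r=c\,(1-s)$ for some constant $c$.

On $I$, the triple $(Y,P,Z)$ solves the first two equations of \eqref{eig}, with
$\sigma=\ell^2Z/4$, together with $2s^2Z_{ss}=-A^2hY$. Its Cauchy data at the right end are
determined by $c$. If $c=0$, then $w\equiv0$. So we may take $c=1$.

For any $\mu\in\C$, let $S(\mu)$ be the value of $Z-sZ_s$ at the left end of $I$ for this
Cauchy problem. The function $S$ is entire and independent of $\gamma$. For an eigenfunction,
$Z$ is a multiple of $s$ on $\Omega_{\rm in}$, so $S(\mu)=0$.

It remains to see that $S(0)\ne0$ for small $\ell$. Suppose $S(0)=0$. Then $Z$, extended
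linearly, vanishes at $s=0$ and $s=1$. So we have a solution of \eqref{eig} with $\mu=0$, $P=0$
and $Y\ne0$, whose Cauchy data vanish at the right end. Normalize $\|Y\|=1$ and let
$\ell\to0$. In the limit $Y''=\sigma h$ and $\sigma=2\int hY\ne0$. By \eqref{hdef}, $Y$ has
compact support and $\widehat Y=-\sigma\widehat h/\xi^2$. Hence $D_0=0$, contrary to \eqref{Dk}.

\smallskip
\noindent\textbf{Step 3: Choice of $\gamma$.} Fix a positive zero $\mu$ of $S$. Let $w$ and
$\tilde w$ be radial eigenfunctions for this $\mu$ and two different values of $\gamma$. By the
symmetry of $L$ we have $([G_0,w],\tilde w)=0$, that is,
\[
\int_0^1(\partial_rG_0)\,w_r\tilde w_r\,dr=0 .
\]
Since $L_2(0,1)$ is separable, $(\partial_rG_0)^{1/2}w_r$ can be nonzero for only countably many
$\gamma$. Discard these values, for all of the countably many $\mu$.

For any remaining $\gamma$, a radial eigenfunction that vanishes near $\Gamma$ is constant on
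an annulus in $\Omega_{\rm in}$. The constant is zero, because the eigenvalue is positive. So
the eigenfunction vanishes on $\Omega_{\rm in}$, and Step 1 applies.
\end{proof}

\section{Proof of Theorems \ref{t:2} and \ref{t:3}}

\subsection{Proof of Theorem \ref{t:2}}

Eigenfunctions of $L$ are continuous. If $\supp d=\overline\Omega$, then $dw=0$ forces $w=0$.
So $\cN=\{0\}$, and Theorem \ref{t:abs}(a) gives part (a).

Otherwise $d=0$ a.e.\ on a disc $B$. For the loads of Theorem \ref{t:1}(b) we have
$\cN\ne\{0\}$. By \eqref{Nlip}, the maps $U(z)=z$ and $R(z)=\bA z$ form an undamped profile of
order one. Theorem \ref{t:abs}(b) gives part (b). \qed

\subsection{Proof of Theorem \ref{t:3}}

We may assume $n\ge2$. Since $d$ is radial, it vanishes a.e.\ on an open annulus containing
some circle $s=s_0\in(0,1)$. Carry out the construction of Section 4 with $\ell$ so small that
$\mathcal R$ lies in this annulus, and with $\gamma$ as in Lemma \ref{l:simple}. The loads
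\eqref{loads} are smooth and radial, and $f$ is the ground state by \eqref{ground}. A function
with $dw=0$ vanishes on $\omega$. So Lemma \ref{l:simple} gives $\cN_{\rm rad}=\R w_{11}$.

Identify the plane, with polar coordinates $(\eps,\theta)$, with
$\cN_{\rm rad}\times\cN_{\rm rad}$ by
\[
z=\big(\eps\cos\theta\;w_{11},\ -\varpi(0)\,\eps\sin\theta\;w_{11}\big).
\]
Put $U(z)=(W,\varpi W_\theta)$, and let $R$ be the vector field $\varpi\,\partial_\theta$. By the
definition of $\cJ$, both are polynomial in $(\eps\cos\theta,\eps\sin\theta)$. We have
$U(z)=z+O(|z|^2)$, and $dU_2=0$ because $W_\theta$ is supported in $\mathcal R$. Finally, by
\eqref{Weq},
\[
DU(z)R(z)-\bA U(z)-\bN(U(z))=\big(0,\ \varpi^2W_{\theta\theta}+LW-N(W)\big)=O(|z|^{n+1}).
\]
So $f$ has an undamped profile of order $n$ in the radial class. Theorem \ref{t:abs}(b) and
Remark \ref{r:rad} complete the proof. \qed

\medskip
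To verify Remark \ref{r:UC}, take $X(0)=U(z)$ with $|z|=\eps$. Then $b_0=0$ in \eqref{rec}, so
the energy dissipated on any fixed time interval is $O(\eps^{2n+2})$. On the same interval
$X(t)=e^{t\bA}z+O(\eps^2)$, which gives the lower bound for $\int_0^T\|u_t\|^2$.

\end{document}
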